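\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\UH}{\mathcal U(\mathcal H)}
\newcommand{\PU}{P\mathcal U(\mathcal H)}
\newcommand{\cU}{\mathfrak U}
\newcommand{\cW}{\mathfrak W}
\newcommand{\vH}{\check H}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[An explicit universal twist]{An explicit universal twist in equivariant K-theory for proper and discrete actions}
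\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of the universal equivariant projective unitary stable bundle for proper actions of a discrete group $G$. A point of its base is a finitely supported probability measure on $G\times\N$ together with an $S^1$-valued 2-cocycle on the support, and its transition functions are given by a formula. A single argument shows that this bundle is universal and that stable bundles are classified by the third integral Borel cohomology group. The homotopy type of the base follows. This reproves the main results of B\'arcenas, Espinoza, Joachim and Uribe without orbit categories, homotopy colimits or spaces of homomorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

The projective unitary group $\PU$ of a Hilbert space acts by conjugation on Fredholm operators. A principal $\PU$-bundle over a space $X$ therefore determines a bundle of Fredholm operators, whose sections define a twisted K-theory of $X$ \cite{AS}. Dixmier and Douady \cite{DD} classified these twists by $H^3(X;\Z)$. When a group $G$ acts on $X$, the appropriate twists are the equivariant bundles which are \emph{stable}: each isotropy group acts on the fibre through a projective representation in which every irreducible representation with the same multiplier occurs infinitely often.

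Atiyah and Segal \cite[\S6]{AS} classified stable bundles for compact Lie groups. For proper actions of a discrete group, the main theorem of B\'arcenas, Espinoza, Joachim and Uribe \cite[Theorem 3.4]{BEJU} provides a universal stable bundle. They go on to determine the homotopy type of its base and to classify stable bundles by $H^3(X\times_GEG;\Z)$ \cite[Theorem 3.8]{BEJU}. Their method is to study the space of stable homomorphisms from each finite subgroup to $\PU$, to enlarge it to a space of functors, and to glue these spaces over the orbit category.

L\"uck and Uribe \cite[\S15]{LU} treat the norm topology on $\PU$, and more general groups, by means of classifying spaces for families of subgroups of $G\times\PU$. Espinoza and Uribe \cite{EU} showed that this construction fails to be locally trivial in the strong topology, which is the topology of \cite{BEJU} and of the present paper. Sati and Schreiber \cite{SS} obtain the classification over manifolds from the theory of cohesive $\infty$-toposes. The relation between central extensions of groupoids and stable Hilbert bundles is developed by Tu, Xu and Laurent-Gengoux \cite{TXL} and by Freed, Hopkins and Teleman \cite{FHT}. Joins of local objects, in the manner of tom Dieck \cite[I.8]{tD}, offer another route to the existence of a universal bundle, but they leave its homotopy type and the classification as separate problems.

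Our proof rests on two observations. First, if an open cover is indexed by a \emph{free} $G$-set, then every local choice can be made equivariantly, and the classical \v Cech arguments apply to invariant cochains. Second, the \v Cech cocycle can itself serve as a coordinate on the classifying space. Put $I=G\times\N$ and
\[
\BB=\left\{(t,c)\ \middle|\ \begin{array}{l} t \text{ a finitely supported probability measure on } I,\\ c \text{ an $S^1$-valued 2-cocycle on } \supp t\end{array}\right\}.
\]
Over $(t,c)$ place the Hilbert space $\bigoplus_{l\in I}L^2[0,t_l]$, and pass from the chart $\{t_j>0\}$ to the chart $\{t_i>0\}$ by multiplying the $l$-th summand by $c_{ijl}$. This is the universal bundle. It is stable because an isotropy group permutes the summands freely.

The paper has three chapters. Chapter \ref{ch:finite} contains two short lemmas on finite groups. In Chapter \ref{ch:class} we attach a class in $H^3(X\times_GEG;\Z)$ to a stable bundle and show that this class determines the bundle. In Chapter \ref{ch:universal} we construct the bundle just described and show that $G$-homotopy classes of maps to $\BB$ correspond to cohomology classes. Universality and the classification follow together in Theorem \ref{thm:main}, and the homotopy type is given in Theorem \ref{thm:type}. No result of \cite{BEJU} or of its successors is used.

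The tools are classical. Covers with a free index set go back to Grothendieck \cite[Ch.~V]{Gr}, and the refinement argument is the one in \cite{Se}. The contraction of the unitary group and the outline of Chapter \ref{ch:class} are due to Dixmier and Douady, and the patching of sections to Dold \cite{Do}. Realizing a cocycle by multiplication operators is the idea of Raeburn and Taylor \cite{RT} and of the twisted regular representation in \cite{TXL}. The topology of $\BB$ and the relabelling homotopy come from Milnor's construction \cite{Mi}, \cite[Ch.~4]{Hu}. We have not found the model $\BB$ and its bundle in the literature.

\subsection*{Notation}
$G$ is an arbitrary discrete group, $K$ denotes a finite group, $\N=\{0,1,\dots\}$ and $\HH=L^2[0,1]$. The group $G$ acts on $I=G\times\N$ by left translation on the first factor. $EG$ is a contractible free $G$-CW complex and $X_G=X\times_GEG$. We write $H^*$ for singular cohomology, $[X,Y]^G$ for $G$-homotopy classes of $G$-maps, and $U_{j_0\dots j_p}$ for $U_{j_0}\cap\dots\cap U_{j_p}$.

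\section{Projective unitary representations of finite groups}\label{ch:finite}

\subsection{Topology of $\PU$}
We give $\UH$ the strong operator topology. It is a metrizable topological group, on which the strong, weak and compact-open topologies coincide (compare \cite[\S2]{EU}). Hence it is the group $\UH_{c.g.}$ of \cite{BEJU}. The projection $\UH\to\PU=\UH/S^1$, $w\mapsto[w]$, has local sections, obtained by normalizing a nonzero matrix coefficient to be positive.

\begin{lemma}\label{lem:contract}
Let $V$ be a finite-dimensional projective unitary representation of $K$. Then $\mathcal U(V\otimes\HH)$, with $K$ acting by conjugation through $V$, is $K$-contractible.
\end{lemma}

\begin{proof}
For $0<s\le1$ let $r_s$ be the isometry of $V\otimes\HH$ which rescales $L^2[0,1]$ onto its subspace $L^2[0,s]$. Put $h_s(w)=1+r_s(w-1)r_s^*$ and $h_0(w)=1$. The operators $r_s$ and $r_s^*$ are strongly continuous in $s$ and commute with the action of $K$, and $r_s^*\to0$ strongly as $s\to0$. So $h$ is a continuous equivariant contraction.
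\end{proof}

\subsection{Stable homomorphisms}
A homomorphism $f:K\to\PU$ lifts to a map $\rho:K\to\UH$ with $\rho(k)\rho(h)=\sigma(k,h)\rho(kh)$, where the \emph{multiplier} $\sigma$ is an $S^1$-valued 2-cocycle. We call $f$ \emph{stable} if $\rho$ contains every irreducible representation with multiplier $\sigma$ infinitely often. This is \cite[Definition 1.5]{BEJU}.

The twisted regular representation $\lambda_\sigma(k)e_h=\sigma(k,h)e_{kh}$ on $\ell^2(K)$ contains every such irreducible representation. By complete reducibility,
\begin{equation}\label{eq:stable}
f \text{ is stable}\iff \rho \text{ is unitarily equivalent to } \lambda_\sigma\otimes1 \text{ on } \ell^2(K)\otimes\HH .
\end{equation}
In particular, stability passes to subgroups.

Multipliers which depend on a parameter are locally constant up to coboundary. Let $K$ act on a space $U$, and on $C(U,S^1)$ by $(k\phi)(y)=\phi(k^{-1}y)$.

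\begin{lemma}\label{lem:average}
Let $x\in U$ be a fixed point and let $\sigma$ be a $p$-cocycle of $K$ with values in $C(U,S^1)$, $p\geq1$. On a smaller invariant neighborhood of $x$, $\sigma$ is cohomologous to the constant cocycle $\sigma(x)$.
\end{lemma}

\begin{proof}
After shrinking $U$ we have $\sigma=\sigma(x)e^{ia}$ for a real cochain $a$ with $|a|<2\pi/(p+2)$. Then $\delta a$ takes values in $2\pi\Z$ and $|\delta a|<2\pi$, so $\delta a=0$. Since $|K|$ is invertible in $C(U,\R)$, the cocycle $a$ is a coboundary.
\end{proof}

\section{Equivariant stable bundles and their Dixmier--Douady class}\label{ch:class}

\subsection{Preliminaries}
A \emph{slice} at a point $x$ of a $G$-space is an open $G_x$-invariant neighborhood $U$ of $x$ with $gU\cap U=\emptyset$ for $g\notin G_x$. We call a Hausdorff $G$-space $X$ \emph{admissible} if
\begin{itemize}
\item every point has a finite isotropy group and a slice, and hence arbitrarily small slices;
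\item $X/G$ is paracompact Hausdorff;
\item every neighborhood of a point contains a smaller one whose inclusion is null-homotopic.
\end{itemize}
Both classes of spaces considered in \cite{BEJU} are admissible, namely proper $G$-CW complexes \cite[\S1]{Lu} and separable metrizable proper $G$-ANRs. For the latter, properness is understood as in \cite{Pa}, and the orbit space is regular and second countable.

We recall a standard fact \cite[Lemma 1.21]{Ha}. For every open cover of a paracompact Hausdorff space there are a locally finite partition of unity $(\tau_n)_{n\in\N}$ and open sets $V_n\supset\supp\tau_n$, each $V_n$ being a disjoint union of open sets contained in members of the cover. Applied to $X/G$, this gives the following for admissible $X$.
\begin{enumerate}
\item[(P)] Given a slice $N_x$ at each $x\in X$, there are a locally finite partition of unity $(\tau_n)_{n\in\N}$ by invariant functions and invariant open sets $V_n\supset\supp\tau_n$, such that each $V_n$ is a disjoint union of sets $GO$, with $O$ an open $G_x$-invariant subset of some $N_x$.
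\end{enumerate}

\subsection{Free covers and Borel cohomology}
A \emph{free cover} of $X$ is an open cover $\cU=(U_j)_{j\in J}$ such that $J$ is a free $G$-set and $U_{gj}=gU_j$. For example, any open neighborhoods $N_x$ of the points of $X$ give a free cover $(gN_x)_{(g,x)\in G\times X}$. Since $G$ acts freely on $J^{p+1}$, data attached to tuples of indices can be chosen on one tuple in each orbit and then translated. \emph{All choices below are made equivariantly in this way.} In particular, refinements are free covers with equivariant maps of index sets. Any two free covers have a common refinement.

A \emph{partition of unity} for $\cU$ is a family of continuous functions $t_j\geq0$ with sum $1$ and $t_{gj}(gx)=t_j(x)$, whose supports are locally finite and satisfy $\supp t_j\subset U_j$. A \emph{labelling} of $\cU$ is a $G$-map $\ell:J\to I$ such that $U_j\cap U_{j'}=\emptyset$ whenever $j\neq j'$ and $\ell(j)=\ell(j')$.

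\begin{lemma}\label{lem:covers}
Let $\cU$ be a free cover of an admissible space $X$.
\begin{enumerate}
\item[(a)] $\cU$ has a partition of unity, and some refinement of $\cU$ has both a partition of unity and a labelling.
\item[(b)] Fix $p\geq 0$, and let an open cover of each $U_{j_0\dots j_p}$ be given, compatibly with the action. Then there is a refinement $(W_a)$, with index map $r$, such that each nonempty $W_{a_0\dots a_p}$ lies in a member of the given cover of $U_{r(a_0)\dots r(a_p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply (P) to slices contained in members of $\cU$. The sets $gO$, indexed by the triples $(g,n,O)$, form a refinement with labelling $(g,n,O)\mapsto(g,n)$. The set $gO$ is open and closed in $V_n$, and for fixed $n$ and $O\subset N_x$ each point of $GO$ lies in $gO$ for exactly $|G_x|$ elements $g$. So the functions equal to $\tau_n/|G_x|$ on $gO$ and to $0$ elsewhere form a partition of unity. Summing over the fibres of the index map gives one for $\cU$.

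(b) Let $(t_j)$ be a partition of unity for $\cU$ and put $C_j=\supp t_j$. Use the free $G$-set of pairs $(j,x)$ with $t_j(x)>0$, and put $r(j,x)=j$. Choose an open neighborhood $W_{(j,x)}\subset C_j$ of $x$ which meets only those $C_{j'}$ that contain $x$. Require also that it lie in a member of the given cover of $U_{j_0\dots j_p}$ for each of the finitely many tuples with $x\in C_{j_0}\cap\dots\cap C_{j_p}$. If $W_{(j_0,x_0)},\dots,W_{(j_p,x_p)}$ have a common point, then the first of them meets $C_{j_0},\dots,C_{j_p}$. Hence $x_0$ belongs to all these sets, and $W_{(j_0,x_0)}$ lies in a member as required.
\end{proof}

For a $G$-equivariant presheaf $F$ of abelian groups with $F(\emptyset)=0$, let $C^*(\cU;F)$ be the complex of \emph{invariant} \v Cech cochains, taken on all ordered tuples. The usual chain homotopy between two index maps preserves invariance, so we may form $\vH^p(F)=\varinjlim_{\cU}H^p(C^*(\cU;F))$. We write $\underline A$ for the sheaf of continuous functions with values in $A$.

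\begin{proposition}\label{prop:cech}
For admissible $X$ there are natural isomorphisms
\[
\vH^2(\underline{S^1})\cong\vH^3(\underline\Z)\cong H^3(X_G;\Z).
\]
\end{proposition}

\begin{proof}
The group $C^p(\cU;F)$ is the product of the $F(U_{j_0\dots j_p})$ over one tuple in each orbit, so it is exact in $F$. If all stalks of $F$ vanish, then by Lemma \ref{lem:covers}(b) every cochain vanishes on a refinement, and $\vH^*(F)=0$. Consequently a map which is bijective on stalks induces an isomorphism on $\vH^*$, and a complex $0\to F'\to F\to F''\to0$ which is exact on stalks gives a long exact sequence.

The operator $(h\phi)_{j_1\dots j_p}=\sum_jt_j\phi_{jj_1\dots j_p}$ contracts $C^*(\cU;\underline\R)$ in positive degrees. So $0\to\underline\Z\to\underline\R\to\underline{S^1}\to0$ yields the first isomorphism.

Let $\mathcal S^q(U)$ be the group of singular $q$-cochains on $U\times EG$. Call a singular simplex $\Delta$ of $X\times EG$ \emph{small} if it lies in some $U_j\times EG$. Since $G$ acts freely on simplices, such an index $j=j(\Delta)$ can be chosen equivariantly. Then
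\[
(h\phi)_{j_1\dots j_p}(\Delta)=\phi_{j(\Delta)j_1\dots j_p}(\Delta)
\]
contracts $C^*(\cU;\mathcal S^q)$ in positive degrees. The cohomology in degree $0$ is the group of invariant $q$-cochains on small simplices. By local contractibility, $0\to\underline\Z\to\mathcal S^0\to\mathcal S^1\to\cdots$ is exact on stalks. The long exact sequences therefore identify $\vH^*(\underline\Z)$ with the limit over $\cU$ of the cohomology of invariant cochains on small simplices.

Finally, the inclusion of small chains into all singular chains of $X\times EG$ is a quasi-isomorphism of nonnegative complexes of free $\Z G$-modules, hence a $\Z G$-chain equivalence. So every term of the limit is $H^*(X_G;\Z)$. All maps used commute with pullback along $G$-maps.
\end{proof}

From now on we identify these three groups.

\subsection{Equivariant stable projective unitary bundles}

\begin{definition}\label{def:stable}
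A \emph{stable bundle} over $X$ is a principal $\PU$-bundle $P\to X$, with a left $G$-action which covers the action on $X$ and commutes with $\PU$, satisfying the following condition. For each $x\in X$ there are a slice $U$ at $x$, a stable homomorphism $f:G_x\to\PU$ and a section $e$ of $P|_U$ such that
\begin{equation}\label{eq:local}
k\,e(y)=e(ky)f(k)\qquad(k\in G_x,\ y\in U).
\end{equation}
The set of isomorphism classes is denoted by $\Bun^G_{st}(X,\PU)$.
\end{definition}

Condition \eqref{eq:local} says that $P|_{GU}\cong G\times_{G_x}(U\times\PU)$, with $G_x$ acting through $f$. In \cite{BEJU} the slice is also required to be $G_x$-contractible; see Remark \ref{rem:compare}. Stable bundles pull back along $G$-maps of admissible spaces, because stability passes to subgroups.

Let $P$ be a stable bundle over an admissible space. Choose a free cover with local sections $s_j$ of $P$ such that $s_{gj}(gx)=gs_j(x)$. By Lemma \ref{lem:covers}(b) we may assume that the transition functions lift to maps $u_{ij}:U_{ij}\to\UH$, so that
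\begin{equation}\label{eq:cocycle}
s_j=s_i[u_{ij}],\qquad u_{gi,gj}(gx)=u_{ij}(x),\qquad u_{ij}u_{jk}=z_{ijk}u_{ik}.
\end{equation}
The last equation defines an invariant $S^1$-valued cochain $z$, which is a cocycle by associativity. Changing the lifts changes $z$ by a coboundary. After a refinement, any other choice of sections has the form $s_j[w_j]$, and the lifts $w_i^{-1}u_{ij}w_j$ give the same $z$. Hence
\[
\DD(P):=[z]\in H^3(X_G;\Z)
\]
depends only on the isomorphism class of $P$, and it commutes with pullback.

\begin{proposition}\label{prop:unique}
Stable bundles $P,P'$ over an admissible space with $\DD(P)=\DD(P')$ are isomorphic.
\end{proposition}

\begin{proof}
After refining and rescaling the lifts, $P$ and $P'$ are given on one free cover by $u$ and $u'$ with the same cocycle $z$. As $z$ cancels, the identifications
\[
(x,j,w)\sim\bigl(x,i,u'_{ij}(x)\,w\,u_{ij}(x)^{-1}\bigr)
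\]
glue the spaces $U_j\times\UH$ to a fibre bundle $Z\to X$. The group $G$ acts by $g(x,j,w)=(gx,gj,w)$. An equivariant section of $Z$ is an invariant family $w_j:U_j\to\UH$ with $w_iu_{ij}=u'_{ij}w_j$, and it defines an isomorphism $P\to P'$ by $s_j\mapsto s'_j[w_j]$. We construct such a section.

\emph{Local form of $Z$.} Let $x\in U_j$ and $K=G_x$. On a small slice $U\subset U_j$, the section in \eqref{eq:local} is $e=s_j[v]$ for some $v:U\to\UH$. Let $\rho$ lift $f$. Since $ks_j(y)=s_j(ky)[u_{j,kj}(ky)]$, the operator $v(ky)^{-1}u_{j,kj}(ky)v(y)$ is a scalar multiple of $\rho(k)$. Choose $v'$ and $\rho'$ for $P'$ in the same way. In the fibre coordinate $v'^{-1}w_jv$, the action on $Z|_U=U\times\UH$ takes the form
\[
k(y,w)=\bigl(ky,\ \mu_k(ky)\,\rho'(k)\,w\,\rho(k)^{-1}\bigr),\qquad\mu_k\in C(U,S^1).
\]
Rescale $\rho'$ so that $\mu_k(x)=1$ for all $k$. The group law over $x$ shows that $\rho$ and $\rho'$ have the same multiplier $\sigma$, and the group law over $U$ then shows that $\mu$ is a 1-cocycle. By Lemma \ref{lem:average}, after shrinking $U$ we have $\mu_k=(k\nu)/\nu$ for some $\nu\in C(U,S^1)$. Multiplying the fibre coordinate by $\nu$ makes $\mu=1$. By \eqref{eq:stable}, both $\rho$ and $\rho'$ are equivalent to $\lambda_\sigma\otimes1$. Thus $Z|_U\cong U\times\mathcal U(\ell^2(K)\otimes\HH)$ with the conjugation action. By Lemma \ref{lem:contract}, $Z|_{GU}$ contracts fibrewise and $G$-equivariantly onto a section.

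\emph{Patching.} Apply (P) to these slices. Over each $V_n$ we obtain an equivariant fibrewise homotopy $h^n_s$ of $Z$ such that $h^n_1$ is the identity and, for $s\leq\frac12$, $h^n_s$ is the projection onto a fixed section. Put $T_{-1}=0$ and $T_n=\tau_0+\dots+\tau_n$. Define equivariant sections $\omega_n$ over $\{T_n>0\}$ inductively by
\[
\omega_n=h^n_{T_{n-1}/T_n}(\omega_{n-1})\ \text{ on } V_n,\qquad \omega_n=\omega_{n-1}\ \text{ outside }\supp\tau_n .
\]
The first formula makes sense and is continuous even where $T_{n-1}=0$, since it does not involve $\omega_{n-1}$ where $T_{n-1}/T_n<\frac12$. The two formulas agree on their overlap. Near every point the sequence $\omega_n$ is eventually defined and constant, and its limit is the desired section.
\end{proof}

\section{The universal stable bundle for proper and discrete actions}\label{ch:universal}

\subsection{The base}

\begin{definition}
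Let $\BB$ be the set of pairs $b=(t,c)$, where $t:I\to[0,1]$ has finite support $S$ and sum $1$, and $c:S^3\to S^1$ satisfies
\[
c_{ijl}\,c_{jkl}=c_{ijk}\,c_{ikl}\qquad(i,j,k,l\in S).
\]
Put $\BB_i=\{t_i>0\}$. We give $\BB$ the coarsest topology for which all $t_i:\BB\to[0,1]$ and $c_{ijk}:\BB_{ijk}\to S^1$ are continuous. The group $G$ acts by $t_{gi}(gb)=t_i(b)$ and $c_{gi,gj,gk}(gb)=c_{ijk}(b)$.
\end{definition}

Thus $(\BB_i)_{i\in I}$ is a free cover and $c$ is an invariant 2-cocycle on it. If $t^0$ has support $S$, then $\|t-t^0\|_1\leq2\sum_{i\in S}|t_i-t^0_i|$. Hence $t:\BB\to\ell^1(I)$ is continuous.

\begin{lemma}\label{lem:base}
$\BB$ is admissible, and every $b\in\BB$ has arbitrarily small $G_b$-contractible slices.
\end{lemma}

\begin{proof}
The map $b\mapsto\bigl(t,(t_it_jt_kc_{ijk})\bigr)$ embeds $\BB$ in $\ell^1(I)\times\ell^1(I^3)$, so $\BB$ has an invariant metric. Let $b^0=(t^0,c^0)$ have support $S$. Only finitely many $g$ satisfy $gS\cap S\neq\emptyset$, and all others move $b^0$ by a distance of at least $2$. So $G_{b^0}$ is finite, small invariant neighborhoods of $b^0$ are slices, and orbits are closed. In particular $\BB/G$ is metrizable.

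For $0<\varepsilon<\min_{i\in S}t^0_i$, consider the points with $\|t-t^0\|_1<\varepsilon$ and $c|_S=c^0e^{ia}$, $|a|<\varepsilon$. These sets form a basis of $G_{b^0}$-invariant open neighborhoods of $b^0$, and $a$ is a real cocycle because $4\varepsilon<2\pi$. To contract such a set equivariantly, first move $t$ linearly to $t^0$, restricting $c$ to the current support. Then move $a$ linearly to $0$.
\end{proof}

\subsection{The bundle}
For $b=(t,c)$ put
\[
\HH_b=\bigoplus_{l\in I}L^2[0,t_l]\ \subset\ \bigoplus_{l\in I}\HH .
\]
The group $G$ permutes the summands on the right, and $g\HH_b=\HH_{gb}$. For $b\in\BB_{ij}$, let $m_{ij}(b)$ be the unitary operator on $\HH_b$ which multiplies the $l$-th summand by $c_{ijl}(b)$. Then
\begin{equation}\label{eq:m}
m_{ij}m_{jk}=c_{ijk}m_{ik},\qquad g\,m_{ij}(b)\,g^{-1}=m_{gi,gj}(gb).
\end{equation}

Call a family of isometries $\Theta_b:\HH\to\HH_b$ \emph{continuous} if $b\mapsto\Theta_b\xi\in\bigoplus_l\HH$ is continuous for every $\xi$. As $\|\Theta_b\xi\|$ is constant, continuity at a point only has to be checked on the finitely many components in the support of that point. Hence composition with $m_{ij}$ preserves continuity. If $\Theta$ and $\Theta'$ are continuous families of unitary isomorphisms, then $\Theta^{-1}\Theta'$ has continuous matrix coefficients, and so it is a continuous map to $\UH$.

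Fix a total order on $I$. For $A\subset I$ with $t(A)=\sum_{l\in A}t_l>0$, let
\[
\theta^A_b:\HH\stackrel{\cong}{\longrightarrow}\bigoplus_{l\in A}L^2[0,t_l]
\]
be the unitary map which rescales $[0,1]$ to $[0,t(A)]$ and cuts it into consecutive intervals of lengths $t_l$. The endpoints of the intervals are continuous in $b$, and rescaling, translating and truncating are strongly continuous operations. So $\theta^A$ is continuous on $\{t(A)>0\}$.

For $i=(g,n)$ put $\theta_i(b)=g\,\theta^I_{g^{-1}b}$. Then $\theta_{g'i}(g'b)=g'\theta_i(b)$ for all $g'\in G$. By \eqref{eq:m}, the continuous maps
\[
u_{ij}=\theta_i^{-1}m_{ij}\theta_j:\BB_{ij}\to\UH
\]
are invariant and satisfy $u_{ij}u_{jk}=c_{ijk}u_{ik}$.

\begin{definition}
Let $\EE\to\BB$ be the principal $\PU$-bundle obtained from $\bigsqcup_{i\in I}\BB_i\times\PU$ by identifying $(b,j,F)$ with $(b,i,[u_{ij}(b)]F)$. The group $G$ acts by $g(b,i,F)=(gb,gi,F)$.
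\end{definition}

\begin{proposition}\label{prop:stable}
$\EE$ is a stable bundle and $\DD(\EE)=[c]$.
\end{proposition}

\begin{proof}
Once stability is known, the second assertion holds by construction. Let $b^0\in\BB_i$, let $K=G_{b^0}$, and let $U\subset\BB_i$ be a slice at $b^0$. For $b\in U$, use $\theta_i$ to identify the fibre $\EE_b$ with the unitary isomorphisms $\HH\to\HH_b$ modulo scalars. Then $k\in K$ acts by composition with
\[
R_k=m_{i,ki}(kb)\circ k:\HH_b\to\HH_{kb}.
\]
By \eqref{eq:m} we have $R_kR_h=\sigma(k,h)R_{kh}$, where the function $\sigma(k,h)=c_{i,ki,khi}$ is evaluated at the target point. By associativity, $\sigma$ is a 2-cocycle with values in $C(U,S^1)$. Multiplying the $R_k$ by scalar functions does not affect the action on $\EE$, and it changes $\sigma$ by an arbitrary coboundary. So by Lemma \ref{lem:average} we may assume, after shrinking $U$, that $\sigma$ is constant.

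Let $A\subset I$ be a set of representatives for the $K$-orbits with $i\in A$. Then $t(A)>0$ on $U$, and $I=\bigsqcup_{h\in K}hA$ because the action on $I$ is free. The operator $R_h$ carries the summands indexed by $A$ onto those indexed by $hA$. Therefore
\[
\Theta_b(e_h\otimes\xi)=R_h\,\theta^A_{h^{-1}b}\,\xi
\]
defines a continuous family of unitary isomorphisms $\ell^2(K)\otimes\HH\to\HH_b$. It satisfies
\[
R_k\Theta_b(e_h\otimes\xi)=\sigma(k,h)R_{kh}\,\theta^A_{h^{-1}b}\,\xi=\Theta_{kb}\bigl(\lambda_\sigma(k)e_h\otimes\xi\bigr).
\]
Fix an isomorphism $\HH\cong\ell^2(K)\otimes\HH$. Then $e(b)=[\Theta_b]$ satisfies \eqref{eq:local} with $f=[\lambda_\sigma\otimes1]$, which is stable by \eqref{eq:stable}.
\end{proof}

\subsection{Maps to the base}

\begin{proposition}\label{prop:maps}
For admissible $X$, the assignment $\alpha\mapsto\alpha^*[c]$ is a bijection $[X,\BB]^G\to H^3(X_G;\Z)$.
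\end{proposition}

\begin{proof}
The assignment is well defined because $H^3(X_G;\Z)$ is homotopy invariant.

Let $z$ be an invariant 2-cocycle on a free cover $(U_j)$ with a labelling $\ell$. Let $t=(t_j)$ be \emph{weights}, that is, an invariant family of continuous functions $t_j\geq0$ with sum $1$, such that $t_j$ vanishes outside $U_j$ and only finitely many are nonzero at each point. Define a $G$-map
\[
\langle z,t,\ell\rangle:X\to\BB
\]
by placing the mass $t_j(x)$ at $\ell(j)$ and transporting $z(x)$ along $\ell$. Its $t$-coordinates are partial sums of the $t_j$. These are continuous, since a partial sum and its complement are both lower semicontinuous. Its $c$-coordinates are locally components of $z$. So the map is continuous, and it pulls $[c]$ back to $[z]$. By Lemma \ref{lem:covers}(a), every class arises in this way. This proves surjectivity.

For injectivity we use two homotopies.

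(i) Suppose that $\cW$ refines $\cU$ through $r$, that $t,t'$ are weights for $\cU,\cW$, and that $\ell,\ell'$ are labellings with disjoint images. Then $\langle z,t,\ell\rangle\simeq\langle r^*z,t',\ell'\rangle$. Indeed, on the cover $\cU\sqcup\cW$ take the cocycle $(\mathrm{id}\sqcup r)^*z$, the labelling $\ell\sqcup\ell'$ and the weights $(1-s)t\sqcup st'$ for $0\leq s\leq 1$.

(ii) The identity of $\BB$ is $G$-homotopic to the relabelling $(g,n)\mapsto(g,2n)$. To see this, put $\varphi_m(n)=n$ for $n\leq m$ and $\varphi_m(n)=2n-m$ for $n\geq m$. By parity, $\varphi_m(n)=\varphi_{m+1}(n')$ only if $n=n'$. So we can move the mass $t_{(g,n)}$ linearly from $(g,\varphi_m(n))$ to $(g,\varphi_{m+1}(n))$, letting both labels stand for $(g,n)$ in the cocycle. Perform this during the time interval $[1-2^{-m},1-2^{-m-1}]$, and take the identity at time $1$. From the $m$-th interval on, the coordinates involving only labels $(g,n)$ with $n\leq m$ are those of the original point. Hence the homotopy is continuous at time $1$. It starts at $\varphi_0(n)=2n$.

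Now suppose that $\alpha_0^*[c]=\alpha_1^*[c]$. By (ii) we may assume that both maps use only even labels. For $\epsilon=0,1$, the map $\alpha_\epsilon$ is $\langle\alpha_\epsilon^*c,\alpha_\epsilon^*t,\mathrm{incl}\rangle$ for the cover $(\alpha_\epsilon^{-1}\BB_i)_{i\in G\times2\N}$. On a common refinement, the two cocycles become $z$ and $z\,\delta\beta$ for an invariant 1-cochain $\beta$. By Lemma \ref{lem:covers} we may assume that $\beta=e^{ia}$ for an invariant real cochain $a$, and that the refinement has a partition of unity $t'$ and a labelling $\ell'$. Composing with $n\mapsto2n+1$, we may take all its labels to be odd. Then
\[
\alpha_0\simeq\langle z,t',\ell'\rangle\simeq\langle z\,\delta e^{ia},t',\ell'\rangle\simeq\alpha_1 .
\]
The outer homotopies are given by (i), and the middle one by the cocycles $z\,\delta e^{isa}$.
\end{proof}

\subsection{Universality and classification}
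We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a discrete group. The bundle $\PU\to\EE\to\BB$ is a universal projective unitary stable $G$-equivariant bundle for proper actions. More precisely, for every admissible $G$-space $X$, and in particular for every proper $G$-CW complex and every proper $G$-ANR, both maps
\[
[X,\BB]^G\xrightarrow{\ \alpha\mapsto\alpha^*\EE\ }\Bun^G_{st}(X,\PU)\xrightarrow{\ \DD\ }H^3(X\times_GEG;\Z)
\]
are bijections.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:stable}, $\alpha^*\EE$ is stable and $\DD(\alpha^*\EE)=\alpha^*[c]$. By Proposition \ref{prop:unique}, $\DD$ is injective. Hence $\alpha^*\EE$ depends, up to isomorphism, only on the $G$-homotopy class of $\alpha$. The composite is bijective by Proposition \ref{prop:maps}, and since $\DD$ is injective, both maps are bijective.
\end{proof}

\begin{rem}\label{rem:compare}
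We compare the statement with that of \cite{BEJU}.

(a) The slices in \cite[Definition 2.2]{BEJU} are $G_x$-contractible. By Lemma \ref{lem:base}, $\EE$ is stable in that sense too. Let $X$ be a proper $G$-CW complex or $G$-ANR, and let $U$ be a $G_x$-contractible slice. Then $U$ is an admissible $G_x$-space, and the theorem for the group $G_x$ shows that any stable bundle over $U$ is pulled back from a fixed point. So \eqref{eq:local} holds on all of $U$. The two definitions therefore agree whenever each point has a contractible slice. This holds for proper $G$-CW complexes, and for any space which carries a bundle in the sense of \cite{BEJU}.

(b) The class $\DD(P)$ is the ordinary Dixmier--Douady class of $P_G\to X_G$, which is the invariant used in \cite[Theorem 3.8]{BEJU}. Indeed, let $Y$ be a free $G$-CW complex. The translates of sheets over a cover of $Y/G$ form a free cover whose invariant cochains are the ordinary cochains on $Y/G$. So for a bundle $Q$ over $Y$, \eqref{eq:cocycle} is the classical definition of the class of $Q/G$. For general $X$, apply naturality to a $G$-map $Y\to X\times EG$ which is a nonequivariant weak equivalence.

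(c) A universal bundle is unique up to $G$-homotopy equivalence, so the content of \cite[Theorem 3.4]{BEJU} is its existence, and we do not verify the particular model given there. In the version cited, that model needs an adjustment when $G$ has torsion. Its total space is the realization of a category on whose objects $G$ acts freely, even after division by $\PU$, whereas its base has nontrivial isotropy.
\end{rem}

\subsection{The homotopy type of the classifying space}
Let $B\PU$ be Milnor's classifying space. It is weakly equivalent to $K(\Z,3)$, since $\UH$ is contractible. The bundle $\EE_G\to\BB_G$ is numerable, by Lemma \ref{lem:covers}(a) applied to $\BB$ and to $EG$. Its classifying map has an equivariant adjoint
\[
\Psi:\BB\to\Maps(EG,B\PU),
\]
where mapping spaces are taken to be compactly generated.

\begin{theorem}\label{thm:type}
The space $\BB$ has the $G$-homotopy type of a proper $G$-CW complex, and for each finite $K\subset G$ the map
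\[
\Psi^K:\BB^K\to\Maps(BK,B\PU)
\]
is a weak equivalence. Thus $\BB$ is $G$-homotopy equivalent to the proper $G$-CW approximation of $\Maps(EG,B\PU)$, and $\pi_q(\BB^K)\cong H^{3-q}(BK;\Z)$.
\end{theorem}

\begin{proof}
For a proper $G$-CW complex $X$, Milnor's classification of numerable bundles and Theorem \ref{thm:main} for the trivial group give
\[
[X,\Maps(EG,B\PU)]^G=[X_G,B\PU]\cong H^3(X_G;\Z).
\]
By Remark \ref{rem:compare}(b), the class of $\Psi\circ\alpha$ is $\DD(\alpha^*\EE)$. So composition with $\Psi$ is a bijection, by Theorem \ref{thm:main}. Taking $X=G/K\times Y$, we see that $\Psi^K$ induces a bijection on homotopy classes of maps from every CW complex $Y$. Hence it is a weak equivalence.

The constant presheaf $\Z$ has the same stalks as $\underline\Z$. So $\DD(\EE)$ is represented by a cocycle with constant integer components on some free cover of $\BB$. Choose a partition of unity $(\pi_j)$ for this cover, and let $N$ be the nerve of the sets $\{\pi_j>0\}$. After subdivision $N$ is a proper $G$-CW complex, and the $\pi_j$ define a $G$-map $\pi:\BB\to N$. The same integers form a cocycle on the cover of $N$ by open stars, so $\DD(\EE)=\pi^*\gamma$ for some $\gamma\in H^3(N_G;\Z)$. By Theorem \ref{thm:main} there is a $G$-map $\alpha:N\to\BB$ with $\alpha^*\DD(\EE)=\gamma$, and by the same theorem $\alpha\circ\pi\simeq\mathrm{id}$. Thus $\BB$ is $G$-dominated by a proper G-CW complex. Equivariant CW approximation and Whitehead's theorem \cite[\S2]{Lu} give the remaining assertions.
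\end{proof}

\end{document}
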